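\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\numberwithin{equation}{section}

\def\cA{{\mathcal A}}
\def\cB{{\mathcal B}}
\def\cC{{\mathcal C}}
\def\cG{{\mathcal G}}
\def\cP{{\mathcal P}}
\def\cQ{{\mathcal Q}}
\def\cR{{\mathcal R}}
\def\cS{{\mathcal S}}
\def\cU{{\mathcal U}}
\def\cZ{{\mathcal Z}}
\def\Z{{\mathbb Z}}
\def\R{{\mathbb R}}
\def\e{{\mathbf{\,e}}}
\def\mand{\qquad\text{and}\qquad}

\begin{document}

\title[A short proof of the exponential large sieve]
{A short proof of the exponential large sieve inequality for sparse sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{11L07, 11N36}
\keywords{exponential sums, sparse sequences, large sieve}

\begin{abstract}
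We give a short proof of the large sieve inequality of M.-C.~Chang, B.~Kerr
and I.~E.~Shparlinski (2018) for sequences $\lambda^{s_n}$ modulo primes, which
saves a power when $s_n\le n^{2-\varepsilon}$. The proof gives a sharper bound
and does not rely on the estimate of Bourgain and Chang for sums over small
subgroups. The same reduction also yields, in a stronger form, their second
inequality, which is stated in terms of admissible pairs.
\end{abstract}

\maketitle

\section{Introduction}

The large sieve controls the mean square of a trigonometric polynomial at
rational points in terms of the length of the polynomial. For frequencies
$\lambda^{s_n}$ this length is enormous, and one looks instead for bounds in
terms of the exponents $s_n$.

To be specific, fix an integer $\lambda\ge2$. Throughout, $S,T\ge1$ are
integers, $\Gamma=\{\gamma_n\}_{n=1}^T$ is a sequence of complex numbers with
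$|\gamma_n|\le1$, and $\cS=\{s_n\}_{n=1}^T$ is a sequence of integers with
$0\le s_1<\dots<s_T\le S$. With $\e_r(z)=\exp(2\pi iz/r)$, we study the sum
over primes
$$
V=V_\lambda(\Gamma,\cS;T,X)=\sum_{p\le X}\max_{\gcd(a,p)=1}
\left|\sum_{n\le T}\gamma_n\e_p(a\lambda^{s_n})\right|^2,
$$
for which the trivial bound is $XT^2$.

Estimates of this kind originate with Garaev and Shparlinski~\cite{GarShp}.
Garaev~\cite{Gar2} has treated all sequences with $s_n\le n^{15/14+o(1)}$, and
Chang, Kerr and Shparlinski~\cite[Theorem~2.2]{CKS} have reached
$s_n\le n^{2-\varepsilon}$. Their proof sorts the primes into dyadic classes by
the multiplicative order $t_p$ of $\lambda$ modulo $p$, treats small and large
orders by two different duality arguments, and balances the results. Its main
input is the theorem of Bourgain and Chang~\cite{BC} on exponential sums over
small subgroups modulo a product of two primes.

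Here we start from the Fourier expansion used by Garaev~\cite{Gar2} and apply a
Bessel type inequality to each denominator $m$. This is the whole reduction,
and it treats all orders $t_p$ at once. As in~\cite{CKS}, it leads to
exponential sums modulo $pq$, but we observe that the theorem of~\cite{BC} is
much more than one needs.
\begin{itemize}
\item Unless $m$ is close to $X$, a bound on average over $p$ and $q$ suffices.
It follows from the fact that an integer $N\ge2$ has $O(\log N)$ prime
divisors. This alone gives the range $s_n\le n^{2-\varepsilon}$, with an
explicit saving, see Section~\ref{sec:improve}.
\item If $m$ is close to $X$, the relevant subgroups are so large that any power
saving in their additive energy suffices. One step of an argument of Glibichuk
and Konyagin~\cite{GK} provides it, with no iteration and no appeal to a
sum-product theorem.
\end{itemize}
Apart from the divisor bound, we quote without proof only the
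Balog--Szemer\'edi--Gowers theorem and the sumset inequalities of Pl\"unnecke
and Ruzsa. These are used only in the second case.

\section{Main results}

The letters $p$ and $q$ are reserved for primes, and $X$ is large. Unless we
say otherwise, implied constants may depend on $\lambda$ and on the fixed
parameters $k,\alpha,\beta,\eta,\delta$ below. Each $o(1)$ tends to zero as
$X\to\infty$, uniformly in $\Gamma$, $\cS$, $S$ and $T$.

\begin{theorem}
\label{thm:main}
For some absolute constant $\rho>0$ we have
$$
V\le\left(X^{1-\rho}T^2+(X^2+S)T\right)X^{o(1)}.
$$
\end{theorem}

The second term is the bound of the classical large sieve. We save a power when
$T\ge X^{1+\varepsilon}$ and $S\le TX^{1-\varepsilon}$; in particular, any
$S\le T^{2-\varepsilon}$ is allowed with $X=T^{1-\varepsilon/2}$.
Since $V\le XT^2$ and
$$
\min\{XT^2,X^2T\}\le X^{3/2}T^{3/2},\qquad
\min\{XT^2,ST\}\le (XT^2)^{3/4}(ST)^{1/4},
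$$
we recover~\cite[Theorem~2.2]{CKS}.

\begin{cor}
\label{cor:CKS}
With the same $\rho$, we have
$$
V\le\left(X^{1-\rho}T^2+X^{3/2}T^{3/2}+X^{3/4}T^{7/4}S^{1/4}\right)X^{o(1)}.
$$
\end{cor}

We note that in the arXiv text of~\cite{CKS} the last term is printed with
$T^{7/8}$. This is a misprint for $T^{7/4}$, as the term arises there as $YT^2$
with $Y=X^{3/4}S^{1/4}T^{-1/4}$. In fact no exponent below $7/4$ is valid in
general. If $\gamma_n=1$ and $s_n=n\lfloor X\rfloor!$, then
$S=T\lfloor X\rfloor!$ is admissible and $V\gg T^2X/\log X$, and we may let
$T\to\infty$ with $X$ large and fixed. On the other hand, for
$S\le X^{2+o(1)}$, which is assumed during the proof in~\cite{CKS},
Theorem~\ref{thm:main} gives Corollary~\ref{cor:CKS} without its last term, and
hence also the printed form.

Following~\cite{CKS}, call a pair $(\alpha,\beta)$ with $\alpha<1$
{\it admissible\/} if
$$
\left|\sum_{j=1}^{d}\e_p(ag^j)\right|\le d^{\alpha}p^{\beta+o(1)},
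\qquad p\to\infty,
$$
whenever $p\nmid a$ and $g$ has order $d$ modulo $p$. The case $d=1$ shows that
$\beta\ge0$. Our reduction also gives the following bound.

\begin{theorem}
\label{thm:adm}
Let $(\alpha,\beta)$ be admissible and let $\eta,\delta>0$ satisfy
\begin{equation}
\label{eq:ab}
\beta+\eta\le(1-\alpha)(1/2-\delta).
\end{equation}
Then
$$
V\le\left(X+TX^{-2\delta}
+\left(S^{2-2\alpha}TX^{-2\eta}\right)^{1/(3-2\alpha)}\right)TX^{1+o(1)}.
$$
\end{theorem}

This contains~\cite[Theorem~2.1]{CKS}, which has $X^{-\delta/(k^2+2)}$ in place
of $X^{-2\delta}$, covers only the primes with $t_p\ge\Delta$, and imposes two
further conditions on $S$, $T$, $X$, $\Delta$ and $k$.

\section{Preliminary results}

\subsection{Mean values}

We begin with Bombieri's form of the Bessel inequality~\cite{Bom}.

\begin{lemma}
\label{lem:bessel}
For vectors $w,f_1,\dots,f_r$ in an inner product space,
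$$
\sum_i|\langle f_i,w\rangle|^2\le\|w\|^2\max_i\sum_j|\langle f_i,f_j\rangle|.
$$
\end{lemma}

\begin{proof}
With $c_i=\langle w,f_i\rangle$, the Cauchy--Schwarz inequality gives
$$
\Bigl(\sum_i|c_i|^2\Bigr)^2
=\Bigl|\Bigl\langle w,\sum_ic_if_i\Bigr\rangle\Bigr|^2
\le\|w\|^2\sum_{i,j}|c_ic_j||\langle f_i,f_j\rangle|.
$$
Now use $2|c_ic_j|\le|c_i|^2+|c_j|^2$.
\end{proof}

Let $\sum^*$ denote a sum over reduced residues, and put
$$
F(u)=\sum_{n\le T}\gamma_n\exp(2\pi is_nu),\qquad
W(m)=\sideset{}{^*}\sum_{b\bmod m}|F(b/m)|^2.
$$
The first bound below is the classical large sieve, with the proof of
Gallagher~\cite{Gal}. The second is a divisor count also used in~\cite{CKS},
made uniform in $S$.

\begin{lemma}
\label{lem:mean}
For $M\ge1$ we have
\begin{align}
\label{eq:LS}
\sum_{m\le M}W(m)&\ll(M^2+S)T,\\
\label{eq:div}
\sum_{m\le X}\frac{W(m)}{m}&\ll T^2X^{o(1)}+(X+S/X)T.
\end{align}
\end{lemma}

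\begin{proof}
The reduced fractions $b/m$ with $m\le M$ are the centres of disjoint arcs
$I\subseteq\R/\Z$ of length $M^{-2}$, and
$|F(b/m)|^2\le\int_I(M^2|F|^2+2|FF'|)$. Summing, and using
$\int_0^1|F|^2\le T$ and $\int_0^1|F'|^2\ll S^2T$, we get~\eqref{eq:LS}.

By orthogonality, $W(m)/m$ is at most the number of pairs $(n,n')$ with
$m\mid s_n-s_{n'}$. So if all $s_n$ lie in an interval of length $X^2$, the
divisor bound shows that the left side of~\eqref{eq:div} is at most
$T^2X^{o(1)}+XT$. In general, cut $[0,S]$ into $J\le1+S/X^2$ such intervals,
containing $T_1,\dots,T_J$ terms of $\cS$. The square root of the left side
of~\eqref{eq:div} is a seminorm in $\Gamma$, and so it is at most
\[
\sum_{j\le J}\left(T_jX^{o(1)}+(XT_j)^{1/2}\right)\le TX^{o(1)}+(XJT)^{1/2}.
\qedhere
\]
\end{proof}

\subsection{Sums modulo a product of two primes}

Let $\cP$ be the set of primes $p\le X$ with $p\nmid\lambda$. For distinct
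$p,q\in\cP$, let $\cG$ be the subgroup of $\Z_{pq}^*$ generated by $\lambda$,
and set
$$
\varphi(a)=\frac1{|\cG|}\sum_{g\in\cG}\e_{pq}(ag),\qquad
\mu(p,q)=\max_{a\in\Z_{pq}^*}|\varphi(a)|.
$$
By orthogonality,
$$
P_k=P_k(p,q)=\frac1{pq}\sum_{a\in\Z_{pq}}|\varphi(a)|^{2k}
$$
is the proportion of $2k$-tuples from $\cG$ with
$g_1+\dots+g_k=g_{k+1}+\dots+g_{2k}$. The next inequality is known for prime
moduli from the book of Konyagin and Shparlinski~\cite[Chapter~3]{KS}.

\begin{lemma}
\label{lem:moment}
For every integer $k\ge1$ we have $\mu(p,q)^{k^2}\le XP_k(p,q)$.
\end{lemma}

\begin{proof}
Let $\nu(x)$ be the proportion of $k$-tuples from $\cG$ with sum $x$, so that
$\sum_x\nu(x)=1$ and $\sum_x\nu(x)^2=P_k$. For $a\in\Z_{pq}^*$ and $g\in\cG$ we
have $\varphi(a)^k=\varphi(ag)^k=\sum_x\nu(x)\e_{pq}(agx)$. Averaging over $g$
gives $\varphi(a)^k=\sum_x\nu(x)\varphi(ax)$. By the H\"older and
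Cauchy--Schwarz inequalities,
\[
|\varphi(a)|^{k^2}\le\sum_x\nu(x)|\varphi(ax)|^k
\le P_k^{1/2}(pqP_k)^{1/2}\le XP_k.\qedhere
\]
\end{proof}

We now average over $p$ and $q$ by counting prime divisors. For a single prime
this device appears, for example, in~\cite{ErMu}, \cite[Theorem~5.5]{KS}
and~\cite{Garcia}.

\begin{lemma}
\label{lem:average}
For every fixed integer $k\ge1$ we have
$$
\sum_{\substack{p,q\in\cP\\ p\ne q}}\mu(p,q)^{k^2}\ll X^{1+4/k}.
$$
\end{lemma}

\begin{proof}
Put $H=\lceil X^{2/k}\rceil$ and
$\psi(a)=H^{-1}\sum_{h=1}^H\e_{pq}(a\lambda^h)$. Since $\varphi(a)$ is the
average of $\psi(ag)$ over $g\in\cG$, the H\"older inequality gives
$\sum_a|\varphi(a)|^{2k}\le\sum_a|\psi(a)|^{2k}$. Thus $P_k(p,q)$ is at most
the proportion of $(h_1,\dots,h_{2k})\in\{1,\dots,H\}^{2k}$ for which $pq$
divides
$$
N=\lambda^{h_1}+\dots+\lambda^{h_k}-\lambda^{h_{k+1}}-\dots-\lambda^{h_{2k}}.
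$$
A positive integer $n$ is a sum of $k$ powers of $\lambda$ in $O(1)$ ways, by
induction on $k$, because the largest summand lies in $[n/k,n]$. Hence $N=0$
for a proportion $O(H^{-k})$ of the tuples. If $N\ne0$, then
$|N|\le k\lambda^H$, so $N$ has $O(H)$ prime divisors and is divisible by
$O(H^2)$ products $pq$. Therefore
$$
\sum_{p\ne q}P_k(p,q)\ll X^2H^{-k}+H^2\ll X^{4/k},
$$
and Lemma~\ref{lem:moment} completes the proof.
\end{proof}

For orders close to $X$ we use three standard facts about finite nonempty
subsets of an abelian group. Here $K\ge1$, $3\cU=\cU+\cU+\cU$, and $E(\cZ)$ is
the number of solutions of $z_1+z_2=z_3+z_4$ in $\cZ$.
\begin{itemize}
\item[(i)] (Balog--Szemer\'edi--Gowers; see~\cite{Sch}
or~\cite[Theorem~1.1]{RS}.) If $E(\cZ)\ge|\cZ|^3/K$, then some
$\cA\subseteq\cZ$ has $|\cA|\gg|\cZ|/K$ and $|\cA-\cA|\ll K^4|\cA|$, with
absolute constants.
\item[(ii)] (Ruzsa; see~\cite{Pet}.) We have
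$|\cC||\cU-\cZ|\le|\cU-\cC||\cC-\cZ|$.
\item[(iii)] (Pl\"unnecke--Ruzsa; see~\cite[Theorem~1.2]{Pet}.) If
$|\cU-\cZ|\le K|\cZ|$, then $|3\cU-3\cU|\le K^6|\cZ|$.
\end{itemize}

The following lemma is an easy extreme case of the theorem of Bourgain and
Chang~\cite{BC}, and we prove it directly. The choice of $\cB$ follows
Garaev~\cite{Gar1}, and the passage from $\xi$ to $\xi+1$ follows Glibichuk and
Konyagin~\cite{GK}. The composite modulus helps, since a zero divisor
guarantees that $\xi$ exists.

\begin{lemma}
\label{lem:large}
There is an absolute constant $\kappa>0$ such that, for large $X$, we have
$\mu(p,q)\le X^{-\kappa}$ for all distinct $p,q\in\cP$ with
$t_p,t_q\ge X^{1-\kappa}$.
\end{lemma}

\begin{proof}
Let $\kappa$ be small and suppose that $\mu(p,q)>X^{-\kappa}$. Write
$A\lesssim B$ for $A\ll X^{O(\kappa)}B$ with absolute constants.
Lemma~\ref{lem:moment} with $k=2$ gives
$$
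X^{-1-4\kappa}|\cG|^4\le E(\cG)\le|\cG|^3.
$$
As $|\cG|\ge t_p$, it follows that $X\lesssim|\cG|\lesssim X$ and
$E(\cG)\gtrsim|\cG|^3$. By~(i), some $\cA\subseteq\cG$ satisfies
$$
|\cA|\gtrsim X\mand|\cA-\cA|\lesssim X.
$$
A residue class modulo $p$ contains at most $|\cG|/t_p\lesssim1$ elements of
$\cG$, and likewise for $q$. So, passing to a subset, we may assume that the
elements of $\cA$ are distinct modulo $p$ and distinct modulo $q$. Then every
nonzero element of $\cA-\cA$ is a unit.

The dilates $\cA_b=\{bx:x\in\cA\}$ with $b\in\cA$ all lie in $\cG$, so the
Cauchy--Schwarz inequality gives
$\sum_{a,b\in\cA}|\cA_a\cap\cA_b|\ge|\cA|^4/|\cG|$. Hence for some $a\in\cA$
the set
$$
\cB=\left\{b\in\cA:|\cA_a\cap\cA_b|\ge|\cA|^2/(2|\cG|)\right\}
$$
has $|\cB|\ge|\cA|^2/(2|\cG|)\gtrsim X$. By~(ii) with $\cC=\cA_a\cap\cA_b$,
\begin{equation}
\label{eq:dilates}
|\cA_b-\cA_a|\le\frac{|\cA-\cA|^2}{|\cA_a\cap\cA_b|}\lesssim X,
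\qquad b\in\cB.
\end{equation}

Let $\cR\subseteq\Z_{pq}$ be the set of ratios $(b_1-b_2)/(b_3-b_4)$ with
$b_i\in\cB$ and $b_3\ne b_4$. It contains $0$, but not $p$, since its nonzero
elements are units. So there is $\xi=(b_1-b_2)/(b_3-b_4)\in\cR$ with
$\xi+1\notin\cR$. The elements $x+(\xi+1)y$ with $x,y\in\cB$ are then all
distinct, as a coincidence would put $\xi+1$ in $\cR$. Their multiples by the
unit $b_3-b_4$ are
$$
(b_3x+b_1y+b_3y)-(b_4x+b_2y+b_4y)\in3\cU-3\cU,
$$
where $\cU=\cA_{b_1}\cup\dots\cup\cA_{b_4}$. By~\eqref{eq:dilates} we have
$|\cU-\cA_a|\lesssim|\cA_a|$, so~(iii) yields
$$
X^2\lesssim|\cB|^2\le|3\cU-3\cU|\lesssim X.
$$
This is false when $\kappa$ is small enough and $X$ is large.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}

\subsection{Initial transformations}
\label{sec:initial}

For $p\in\cP$, let $a_p$ attain the maximum in the definition of $V$. The
function $f_p(x)=\e_p(a_p\lambda^x)$ on $\Z$ has period $t_p$. For periodic
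functions $f$ and $w$ on $\Z$, let $\langle f,w\rangle$ be the mean of
$f\overline w$ over a common period. The characters $x\mapsto\e_m(bx)$, indexed
by the reduced fractions $b/m$ modulo $1$, are orthonormal. Hence
$$
w_m(x)=\sideset{}{^*}\sum_{b\bmod m}\overline{F(b/m)}\e_m(bx)
$$
satisfies $\|w_m\|^2=W(m)$. Moreover,
$$
\sum_{n\le T}\gamma_nf(s_n)=\sum_{m\mid t}\langle f,w_m\rangle
$$
for every $f$ of period $t$. Indeed, both sides are linear in $f$, and both
equal $F(c/t)$ when $f(x)=\e_t(cx)$.

Let $\cQ$ be any subset of $\cP$. For $p\in\cQ$ we apply this identity to
$f_p$, followed by the Cauchy--Schwarz inequality and the divisor bound.
Estimating the other primes trivially, we obtain
\begin{equation}
\label{eq:reduction}
V\ll(1+|\cP\setminus\cQ|)T^2+X^{o(1)}\sum_{m\le X}\Sigma_m,
\end{equation}
where
$$
\Sigma_m=\sum_{p\in\cQ_m}|\langle f_p,w_m\rangle|^2,\qquad
\cQ_m=\{p\in\cQ:m\mid t_p\}.
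$$
Every $p\in\cQ_m$ has $p\equiv1\pmod m$ and $\|f_p\|=1$, so
\begin{equation}
\label{eq:trivial}
|\cQ_m|\le X/m\mand\Sigma_m\le XW(m)/m.
\end{equation}

\subsection{The sums $\Sigma_m$}

With $\kappa$ from Lemma~\ref{lem:large}, put $k=\lceil6/\kappa\rceil$ and
$\rho=1/k^3$. Let $\cQ$ consist of the primes $p\in\cP$ with
$$
\sum_{q\in\cP\setminus\{p\}}\mu(p,q)^{k^2}\le X^{5/k}.
$$
By Lemma~\ref{lem:average}, $|\cP\setminus\cQ|\ll X^{1-1/k}\le X^{1-\rho}$.
We claim that
\begin{equation}
\label{eq:row}
\sum_{q\in\cQ_m\setminus\{p\}}\mu(p,q)\le\frac{X^{1-\rho}}m,\qquad p\in\cQ_m.
\end{equation}
If $m\le X^{1-6/k}$, then by the H\"older inequality and~\eqref{eq:trivial} the
sum is at most
$$
(X/m)^{1-1/k^2}X^{5/k^3}\le(X/m)X^{-6/k^3+5/k^3}=X^{1-\rho}/m.
$$
If $m>X^{1-6/k}$, then $t_p,t_q\ge m\ge X^{1-\kappa}$, so by
Lemma~\ref{lem:large} each term is at most $X^{-\kappa}\le X^{-\rho}$. This
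proves~\eqref{eq:row}.

For $p\ne q$ we have
$f_p(x)\overline{f_q(x)}=\e_{pq}((a_pq-a_qp)\lambda^x)$, where $a_pq-a_qp$ is
coprime to $pq$. Thus $|\langle f_p,f_q\rangle|\le\mu(p,q)$, and
Lemma~\ref{lem:bessel} together with~\eqref{eq:row} gives
\begin{equation}
\label{eq:Sigma}
\Sigma_m\le\left(1+\frac{X^{1-\rho}}m\right)W(m).
\end{equation}

\subsection{Concluding the proof}

By~\eqref{eq:Sigma} and Lemma~\ref{lem:mean},
$$
\sum_{m\le X}\Sigma_m\ll(X^2+S)T+X^{1-\rho+o(1)}T^2,
$$
and the theorem follows from~\eqref{eq:reduction}. \qed

\section{Proof of Theorem~\ref{thm:adm}}

We use~\eqref{eq:reduction} with $\cQ=\{p\in\cP:t_p>X^{1/2-\delta}\}$, noting
that $\delta<1/2$ by~\eqref{eq:ab}. The other primes of $\cP$ divide
$\prod_{t\le X^{1/2-\delta}}(\lambda^t-1)$, so
$|\cP\setminus\cQ|\ll X^{1-2\delta}$. Put
$$
M=\left(SX^{2\eta}/T\right)^{1/(3-2\alpha)}\mand
\vartheta=M^{2-2\alpha}X^{-2\eta}.
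$$
Then $\vartheta T=S/M=(S^{2-2\alpha}TX^{-2\eta})^{1/(3-2\alpha)}$, so it
suffices to show that
\begin{equation}
\label{eq:goal}
\sum_{m\le X}\Sigma_m\le\left(X^2T+\vartheta XT^2\right)X^{o(1)}.
\end{equation}
The theorem is trivial unless $\vartheta\le1$. In that case
$M\le X^{\eta/(1-\alpha)}\le X$, and hence $S=\vartheta TM\le XT$.

For $m>M$ we use~\eqref{eq:trivial} and apply~\eqref{eq:LS} on dyadic
intervals, getting
$$
\sum_{M<m\le X}\Sigma_m\ll X(X+S/M)T=X^2T+\vartheta XT^2.
$$

Now let $m\le M$ and $p\in\cQ_m$. The order of $\lambda^m$ modulo $p$ is
$d=t_p/m\ge X^{1/2-\delta}/M$. As $w_m$ has period $m$, the inner product
$\langle f_p,w_m\rangle$ is unchanged if $f_p(x)$ is replaced by
$d^{-1}\sum_{j=1}^df_p(x+jm)$. By admissibility and~\eqref{eq:ab}, this average
has modulus at most
$$
d^{\alpha-1}X^{\beta+o(1)}\le M^{1-\alpha}X^{-\eta+o(1)}
=\vartheta^{1/2}X^{o(1)}.
$$
Hence $\Sigma_m\le\vartheta X^{1+o(1)}W(m)/m$, and~\eqref{eq:div} gives
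$$
\sum_{m\le M}\Sigma_m\le\vartheta\left(XT^2+X^2T+ST\right)X^{o(1)}.
$$
Since $\vartheta\le1$ and $S\le XT$, we obtain~\eqref{eq:goal}. \qed

\section{Possible improvements}
\label{sec:improve}

We have not tried to optimise $\rho$. The only unspecified exponent comes from
Lemma~\ref{lem:large}, and this lemma can be omitted at a small cost. Indeed,
for any fixed integer $k\ge1$, the proof of~\eqref{eq:Sigma} for
$m\le X^{1-6/k}$, with $\rho=1/k^3$, does not use it. For larger $m$ we have
$\Sigma_m\le X^{6/k}W(m)$ by~\eqref{eq:trivial}. Thus, with no additive
combinatorics at all,
$$
V\le\left(X^{1-1/k^3}T^2+X^{6/k}(X^2+S)T\right)X^{o(1)}.
$$
In particular, if $T\ge X^{1+\varepsilon}$ and $S\le TX^{1-\varepsilon}$, then
$V\le X^{1-1/k^3+o(1)}T^2$ with $k=\lceil7/\varepsilon\rceil$.

\end{document}
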